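\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline\Omega}
\newcommand{\ddb}{i\partial\bar\partial}

\title[Complex Monge--Amp\`ere Exterior Dirichlet Problems]{Existence and Nonexistence for Complex Monge--Amp\`ere Exterior Dirichlet Problems, and Calabi--Yau Caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the exterior Dirichlet problem for the complex Monge--Amp\`ere equation on a class of complete Stein K\"ahler manifolds which contains \(\CC^n\), the asymptotically conical ones, and the Taub--NUT space. All smooth boundary data are attained by smooth solutions with a finite limit at infinity if and only if the removed set is strongly pseudoconvex and holomorphically convex. For given data the limit has a critical value. Above it the solution is smooth, at it the solution is Lipschitz but not \(C^{1,1}\), and below it there is no viscosity subsolution. As an application, a strongly pseudoconvex domain in \(\CC^n\) is rationally convex exactly when its complement carries an asymptotically Euclidean Ricci-flat K\"ahler metric which has, near the boundary, a potential vanishing on the boundary.
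\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Complex Monge--Amp\`ere equation; exterior Dirichlet problem; critical asymptotic constant; holomorphic convexity; rational convexity.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 32W20; Secondary 32E20, 32Q25, 35J25, 35B40.

\section{Introduction}

Let \(X\) be a connected Stein manifold of dimension \(n\ge2\) with a complete K\"ahler form \(\omega\). Let \(D\Subset X\) be a nonempty open set with smooth boundary, and assume that \(\Om:=X\setminus\overline D\) is connected. Writing \(\omega_u:=\omega+\ddb u\), we consider
\begin{equation}\label{eq:problem}
\begin{cases}
\omega_u^n=\omega^n, & \text{in }\Om,\\
u=\varphi, & \text{on }\partial D,
\end{cases}
\end{equation}
where \(\varphi\in C^\infty(\partial D)\), together with the condition
\begin{equation}\label{eq:limit}
u(x)\to c\in\R,\qquad x\to\infty .
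\end{equation}
If \(\omega\) is Ricci-flat, so is \(\omega_u\). The basic case is \(X=\CC^n\) and \(\omega=\ddb Q\), where \(Q\) is a plurisubharmonic quadratic polynomial with \(\det(Q_{j\bar k})=1\). Then \(U=Q+u\) solves \(\det(U_{j\bar k})=1\) and \(U=Q+c+o(1)\).

A \emph{smooth subsolution} is a function \(v\), smooth up to the boundary, with \(\omega_v>0\) and \(\omega_v^n\ge\omega^n\). It is a \emph{smooth solution} if equality holds. A continuous function is a \emph{viscosity subsolution} if every smooth \(q\) touching it from above satisfies \(\omega_q\ge0\) and \(\omega_q^n\ge\omega^n\) at the contact point. It is a \emph{viscosity supersolution} if every smooth \(q\) touching it from below with \(\omega_q\ge0\) satisfies \(\omega_q^n\le\omega^n\) there. For the equivalence with the Bedford--Taylor formulation, see \cite{EGZ}.

For real equations this problem has a well-developed theory. Caffarelli--Li \cite{CL} solved the real Monge--Amp\`ere equation outside a strictly convex body when the asymptotic constant is large, and Li--Lu \cite{LL} showed that the solvable constants form a half-line. Bao--Li--Li \cite{BLL} treated Hessian equations. Bao--Jiang \cite{BJ} allowed all admissible asymptotic matrices and proved a nonexistence theorem by a capacitary argument. Hessian quotient and special Lagrangian equations are studied in \cite{LiaoBao,LeiLi}.

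In the complex case, the Dirichlet problem on bounded domains was solved by Caffarelli--Kohn--Nirenberg--Spruck \cite{CKNS} and Guan \cite{Guan}. Exterior problems have been studied for homogeneous equations; see \cite{GMYZ} and its references. For entire solutions of \(\det(U_{j\bar k})=1\), Chu--Liu \cite{ChuLiu} and Hu--Sheng \cite{HuSheng} recently proved Liouville theorems. To our knowledge the exterior problem \eqref{eq:problem}--\eqref{eq:limit} has remained untreated, even on flat \(\CC^n\). We determine the domains on which it is solvable for all data, and the constants for which it is solvable.

Two features differ from the real Monge--Amp\`ere case. First, there are many complete Ricci-flat models at infinity besides the flat one, and in general they have no radial solutions. Second, strong pseudoconvexity is a local condition which does not make \(\overline D\) holomorphically convex, so a global obstruction appears.

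We write \(\omega=ig_{j\bar k}dz^j\wedge d\bar z^k\), \(\Delta v=g^{j\bar k}v_{j\bar k}\) and \(|\partial v|^2=g^{j\bar k}v_jv_{\bar k}\). Thus \(\Delta\) is the linearization of \eqref{eq:problem} at a constant. The following hypotheses are in force throughout.
\begin{enumerate}
\item[(G)] Every point is the center of a holomorphic coordinate unit ball in which \((g_{j\bar k})\), its inverse and each of its derivatives are bounded, uniformly in the point.
\item[(P)] There are a smooth exhaustion function \(\Phi\) and constants \(\kappa>0\), \(0<\theta<1\) such that, outside a compact set,
\begin{equation}\label{eq:P}
\ddb\Phi\ge\omega,\qquad |\partial\Phi|^2\le\kappa\Phi,\qquad |\partial\Phi|^2\le\theta\,\Phi\,\Delta\Phi .
\end{equation}
\end{enumerate}
The last inequality says that \(\Phi^{1-1/\theta}\) is superharmonic. On \(\CC^n\) one takes \(\Phi=|z|^2\) and \(\theta=1/n\). Appendix~\ref{app} gives further examples, among them the asymptotically conical Stein manifolds and the Taub--NUT metric on \(\CC^2\).

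\begin{theorem}[Solvable domains]\label{thm:domains}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item \(D\) is strongly pseudoconvex and \(\overline D\) is holomorphically convex in \(X\).
\item For every \(\varphi\in C^\infty(\partial D)\) there is a constant \(c\) for which \eqref{eq:problem}--\eqref{eq:limit} has a smooth solution.
\end{enumerate}
\end{theorem}

On \(\CC^n\), holomorphic convexity is polynomial convexity. The next result describes the constants \(c\). Let \(h\) be the harmonic function on \(\Om\) which equals \(1\) on \(\partial D\) and tends to \(0\) at infinity. It satisfies \(h=O(\Phi^{1-1/\theta})\), which is \(O(|z|^{2-2n})\) on \(\CC^n\).

\begin{theorem}[The critical asymptotic constant]\label{thm:threshold}
Let \(D\) be strongly pseudoconvex, and let \(\varphi\) be such that \eqref{eq:problem}--\eqref{eq:limit} has a smooth solution for some \(c\). Then there is \(C^*\in\R\) with the following properties.
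\begin{enumerate}[label=(\roman*)]
\item If \(c>C^*\), there is a unique viscosity solution \(u\in C(\cOm)\). It is a smooth solution on \(\cOm\), and \(|\nabla^m(u-c)|\le C_mh\) for every \(m\ge0\).
\item If \(c=C^*\), there is a unique viscosity solution in \(C(\cOm)\). It is Lipschitz, but it is not \(C^{1,1}\) on any closed collar of \(\partial D\).
\item If \(c<C^*\), no viscosity subsolution in \(C(\cOm)\) has boundary values \(\varphi\) and limit \(c\).
\end{enumerate}
\end{theorem}

Now let \(X=\CC^n\), with any \(\omega\) satisfying (G) and (P), and let \(D\) be a strongly pseudoconvex domain. By a \emph{K\"ahler cap} of \(D\) we mean a K\"ahler form \(\eta\) on \(\cOm\) such that \(\eta=\ddb\rho\) near \(\partial D\), for a smooth function \(\rho\) vanishing on \(\partial D\). The boundary of \((\cOm,\eta)\) is then concave and of contact type. This boundary condition concerns the metric rather than a global potential, and it leads to a different convexity.

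\begin{theorem}[Calabi--Yau caps]\label{thm:caps}
In this setting the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item \(\overline D\) is rationally convex.
\item \(D\) has a K\"ahler cap.
\item \(D\) has a K\"ahler cap \(\eta\) with \(\eta^n=\omega^n\) and \(|\nabla^m(\eta-\omega)|\le C_mh\) for every \(m\ge0\).
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is a reformulation of a criterion of Duval--Sibony and Nemirovski \cite{DS,Nem}. The new statement is (iii). It shows that every rationally convex \(D\) has a Ricci-flat cap asymptotic to the Euclidean metric, and for \(n=2\) also one asymptotic to the Taub--NUT metric.

\begin{remark}
Combine Theorem~\ref{thm:caps} with the results of Cieliebak--Eliashberg \cite{CE}. For \(n\ge3\), every smoothly bounded domain with a defining Morse function without critical points of index greater than \(n\) is then smoothly isotopic to one with a Ricci-flat cap. For \(n=2\), Nemirovski--Siegel \cite{NS} found strongly pseudoconvex disc bundles which are not diffeomorphic to any rationally convex strongly pseudoconvex domain. No domain of those types has a cap.
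\end{remark}

\begin{remark}
The condition \(\theta<1\) cannot be relaxed. The flat manifold \((\CC^*)^2\) satisfies (G) and \eqref{eq:P} with \(\theta=1\). It is parabolic and solutions are subharmonic, so there is no solution with \(c>\max\varphi\).
\end{remark}

We comment on the proofs. Lemma~\ref{lem:family} gives a family of subsolutions, depending only on \(\Phi\), which are as steep as we wish on compact sets and have finite limits. The reduction to an ordinary differential inequality is in the spirit of \cite{BLL}. The lower bound for \(C^*\) adapts the capacitary argument of \cite{BJ}. We also use the device from \cite{BJ} of correcting a solution of the linearized equation by a faster decaying term; here that term comes from Bochner's formula. Interpolation between solutions is used as in \cite{LL,BJ}. Finally, Lemma~\ref{lem:boundary} extends the boundary estimate of \cite{CKNS,Guan} to barriers which are only continuous, by averaging over holomorphic discs tangent to \(\partial D\). This identifies the smooth and the viscosity thresholds.

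Section~\ref{sec:prelim} contains the barriers and the quoted estimates. Sections~\ref{sec:sub} and \ref{sec:annular} construct subsolutions and solutions. Theorem~\ref{thm:threshold} is proved in Section~\ref{sec:sharp}, and Theorems~\ref{thm:domains} and \ref{thm:caps} in Section~\ref{sec:convex}.

\section{Preliminaries}\label{sec:prelim}

Fix \(s_0>0\) such that \(\overline D\subset\{\Phi<s_0\}\) and \eqref{eq:P} holds on \(\{\Phi\ge s_0\}\). Put \(\Om_s:=\Om\cap\{\Phi<s\}\). Since \(X\) is Stein, we may also fix a smooth exhaustion function \(\Psi\) with \(\ddb\Psi\ge\omega\) on all of \(X\). For a K\"ahler form \(\eta\), the operator \(\Delta_\eta=\operatorname{tr}_\eta\ddb\) is half the Riemannian Laplacian.

\subsection{Comparison and far-field barriers}

Since \(\det^{1/n}\) is concave, convex combinations of smooth subsolutions are subsolutions. If \(u\) is a smooth solution and \(v\) a smooth subsolution, the arithmetic--geometric mean inequality gives
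\begin{equation}\label{eq:subharm}
\Delta_{\omega_u}(v-u)=\operatorname{tr}_{\omega_u}\omega_v-n\ge0 .
\end{equation}
Taking \(u=0\), we get \(\Delta v\ge0\).

\begin{lemma}[Comparison]\label{lem:comp}
Let \(U\subset\Om\) be open. Let \(w,v\in C(\overline U)\) be a viscosity subsolution and a viscosity supersolution, one of which is smooth. If \(w\le v\) on \(\partial U\), and \(\limsup_{x\to\infty}(w-v)\le0\) when \(U\) is unbounded, then \(w\le v\).
\end{lemma}

\begin{proof}
By exhaustion we may assume \(U\Subset X\). If the claim fails, \(w+\varepsilon\Psi-v\) has an interior maximum for small \(\varepsilon>0\). If \(w\) is smooth, then \(w+\varepsilon\Psi\) is, up to a constant, a lower test function for \(v\) with \(\omega_{w+\varepsilon\Psi}>0\) and \(\omega_{w+\varepsilon\Psi}^n>\omega^n\). If \(v\) is smooth, then \(v-\varepsilon\Psi\) is an upper test function for \(w\), so \(\omega_v>0\) and \(\omega_v^n>\omega^n\) at that point. Both are impossible.
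\end{proof}

For \(a,s>0\), let \(y_a(s)>0\) be the unique solution of
\begin{equation}\label{eq:y}
y^\theta(1+y)^\kappa=\frac as .
\end{equation}
Then \(y_a(s)\le(a/s)^{1/\theta}\), so \(y_a\) is integrable at infinity. Moreover \(y_a\to\infty\) locally uniformly as \(a\to\infty\).

\begin{lemma}[Far-field subsolutions]\label{lem:family}
For every \(a>0\), the function
\[
W_a:=-\int_\Phi^\infty y_a(s)\,ds
\]
is a smooth subsolution on \(\{\Phi\ge s_0\}\), and it tends to \(0\) at infinity.
\end{lemma}

\begin{proof}
Write \(y=y_a(\Phi)\) and \(y'=y_a'(\Phi)<0\). Differentiating \eqref{eq:y} gives
\begin{equation}\label{eq:ode}
-\Phi y'\Big(\frac\theta y+\frac\kappa{1+y}\Big)=1 .
\end{equation}
In an \(\omega\)-unitary frame, \(\omega_{W_a}\) has the matrix \(A_{j\bar k}+y'\Phi_j\Phi_{\bar k}\), where \(A=I+y(\Phi_{j\bar k})\). We have \(A\ge(1+y)I\) and \(\det A\ge1+y\Delta\Phi\). Put
\[
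\mu:=-y'A^{j\bar k}\Phi_j\Phi_{\bar k}\le\frac{-y'|\partial\Phi|^2}{1+y}.
\]
By \eqref{eq:P} and \eqref{eq:ode},
\[
\mu\Big(1+\frac1{y\Delta\Phi}\Big)\le\frac{-\Phi y'}{1+y}\Big(\kappa+\frac\theta y\Big)\le1 .
\]
Hence \(1-\mu\ge(1+y\Delta\Phi)^{-1}>0\). The matrix of \(\omega_{W_a}\) is therefore positive definite, with determinant \((1-\mu)\det A\ge1\).
\end{proof}

\subsection{Known estimates}

Let \(U\Subset X\) be open with smooth boundary. We use the following results; see \cite{Guan,GL,Blocki} and the exposition \cite{Bou}.
\begin{enumerate}[label=(E\arabic*)]
\item If \(v\) is a smooth subsolution on \(\overline U\), there is a smooth solution on \(\overline U\) which equals \(v\) on \(\partial U\).
\item For a smooth solution \(u\) on \(\overline U\), \(\sup_U|\nabla u|\) is bounded in terms of \((U,\omega)\), \(\sup_U|u|\) and \(\sup_{\partial U}|\nabla u|\).
\item Each norm \(\|u\|_{C^m(\overline U)}\) of such a solution is bounded in terms of \((U,\omega)\), \(\|u\|_{C^1(\overline U)}\), \(\sup_{\partial U}|\nabla^2u|\) and finitely many derivatives of \(u|_{\partial U}\).
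\end{enumerate}
Near infinity we use Savin's small perturbation theorem \cite{Savin} in the following form.

\begin{lemma}\label{lem:savin}
There is \(\varepsilon_1>0\) with the following property. If \(u\) is a smooth solution on one of the balls \(B\) in (G), with center \(x\), and \(\sup_B|u-c|\le\varepsilon_1\) for a constant \(c\), then \(|\nabla^m(u-c)(x)|\le C_m\sup_B|u-c|\) for all \(m\).
\end{lemma}

\begin{proof}
Consider the operator \(\omega_u^n/\omega^n-1\), extended by \(-1\) where \(\omega_u\not\ge0\). It is degenerate elliptic and vanishes on constants. Near the zero Hessian it is smooth and uniformly elliptic, with bounds independent of \(B\). By \cite{Savin}, \(u-c\) is small in \(C^{2,\alpha}\) on the half ball. Schauder theory then bounds all its derivatives on a smaller ball. Finally, \(u-c\) solves the homogeneous linear equation \(\int_0^1\Delta_{\omega_{tu}}(u-c)\,dt=0\), and Schauder's estimates for this equation give the claim.
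\end{proof}

\subsection{Boundary and capacitary facts}

Let \(\nu\) be the unit normal of \(\partial D\) pointing into \(\Om\). Let \(\mathcal L\) be the Levi form of the signed distance function which is positive in \(\Om\). Extend \(\varphi\) smoothly to \(X\) with \(\partial_\nu\varphi=0\). If \(u=\varphi\) on \(\partial D\), then
\begin{equation}\label{eq:levi}
\ddb u=\ddb\varphi+(\partial_\nu u)\,\mathcal L\qquad\text{on }T^{1,0}\partial D .
\end{equation}
If \(D\) is strongly pseudoconvex, that is \(\mathcal L>0\), then \(\omega_u>0\) implies
\begin{equation}\label{eq:normal}
\partial_\nu u\ge-C_0\quad\text{on }\partial D,\qquad C_0=C_0(\omega,D,\varphi)>0 .
\end{equation}

\begin{lemma}[Capacitary potentials]\label{lem:cap}
Let \(u\) be a smooth solution on \(\cOm\) with a finite limit, and put \(\eta=\omega_u\). There is \(H\in C^\infty(\cOm)\) with
\[
\Delta_\eta H=0,\qquad H=1\text{ on }\partial D,\qquad H\to0\text{ at infinity}.
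\]
It satisfies \(H>0\), \(\partial_\nu H<0\) on \(\partial D\), and \(|\nabla^mH|\le C_mH\) for all \(m\). For \(u=0\) it is the function \(h\).
\end{lemma}

\begin{proof}
Let \(c\) be the limit of \(u\). Choose \(a\) so large that \(V:=c+W_a\le u-1\) on \(\{\Phi=s_0\}\). By Lemma~\ref{lem:comp} and \eqref{eq:subharm}, \(u-V\) is nonnegative and \(\eta\)-superharmonic on \(\{\Phi\ge s_0\}\). It tends to \(0\) at infinity.

For regular values \(s>s_0\), let \(H_s\) be \(\eta\)-harmonic on \(\Om_s\), equal to \(1\) on \(\partial D\) and to \(0\) on \(\{\Phi=s\}\). These functions increase with \(s\), and \(H_s\le u-V\) on \(\{s_0\le\Phi\le s\}\). Their limit is \(H\). The signs follow from the strong maximum principle and Hopf's lemma.

By Lemma~\ref{lem:savin}, \(\eta-\omega\) tends to zero at infinity with all its derivatives. The inequalities of Harnack and Schauder in the balls of (G) give \(|\nabla^mH|\le C_mH\) outside a compact set. On compact sets this bound follows from \(H>0\).
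\end{proof}

We record two inequalities, with derivatives and norms taken in the metric \(\eta\). Expanding the determinant gives a constant \(K_n\) such that
\begin{equation}\label{eq:taylor}
u+\psi\text{ is a smooth subsolution wherever }\ K_n|\nabla^2\psi|\le1\ \text{ and }\ \Delta_\eta\psi\ge K_n|\nabla^2\psi|^2 .
\end{equation}
Next, choose \(\Lambda\ge0\) with \(\operatorname{Ric}(\eta)\ge-\Lambda\), and set
\[
B(H):=|\nabla H|^2+(\Lambda+1)H^2,\qquad E(H):=|\nabla H|^2+|\nabla^2H|^2 .
\]
Bochner's formula and Lemma~\ref{lem:cap} give
\begin{equation}\label{eq:bochner}
\Delta_\eta B(H)\ge E(H),\qquad |\nabla^2B(H)|\le CH\sqrt{E(H)},\qquad B(H)+E(H)\le CH^2 .
\end{equation}
By homogeneity, \eqref{eq:bochner} holds with the same \(C\) for every positive multiple of \(H\).

\section{Smooth global subsolutions}\label{sec:sub}

For \(\delta>0\), let \(M_\delta\) be a regularized maximum. It is smooth, convex and nondecreasing in each variable. It satisfies \(M_\delta(s+r,t+r)=M_\delta(s,t)+r\) and \(M_\delta(s,t)\ge\max\{s,t\}\), with equality when \(|s-t|\ge\delta\). At each point, \(\omega_{M_\delta(v,w)}\) dominates a convex combination of \(\omega_v\) and \(\omega_w\). Hence \(M_\delta\) preserves smooth subsolutions.

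\begin{proposition}[Large constants]\label{prop:glue}
Let \(v\) be a smooth subsolution on \(\cOm\cap\{\Phi\le2s_0\}\). Then there are smooth subsolutions on \(\cOm\) which agree with \(v\) near \(\partial D\) and have arbitrarily large finite limits at infinity.
\end{proposition}

\begin{proof}
Put \(c(a):=\int_{3s_0/2}^\infty y_a\) and \(V:=c(a)+W_a=\int_{3s_0/2}^\Phi y_a\). Then \(c(a)\to\infty\) as \(a\to\infty\). For large \(a\),
\[
V<v-1\quad\text{on }\{\Phi=s_0\},\qquad V>v+1\quad\text{on }\{\Phi=2s_0\}.
\]
Define a function to be \(v\) on \(\{\Phi\le s_0\}\), \(M_1(v,V)\) on \(\{s_0\le\Phi\le2s_0\}\), and \(V\) on \(\{\Phi\ge2s_0\}\). It is smooth, it is a subsolution by Lemma~\ref{lem:family}, and its limit is \(c(a)\).
\end{proof}

\begin{proposition}[Lowering the constant]\label{prop:lower}
Let \(u\) be a smooth solution of \eqref{eq:problem}--\eqref{eq:limit}. For all small \(\varepsilon>0\) there is a smooth subsolution on \(\cOm\) with boundary values \(\varphi\) and limit \(c-\varepsilon\).
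\end{proposition}

\begin{proof}
Take \(\eta\) and \(H\) from Lemma~\ref{lem:cap}. Choose a closed collar of \(\partial D\) on which \(\nabla H\ne0\). Let \(\zeta\) be a smooth function which vanishes near \(\partial D\) and equals \(1\) outside the collar. Set
\[
\psi:=H^2-1+\delta\zeta B(H).
\]
Then \(\psi=0\) on \(\partial D\), \(\psi\to-1\) at infinity, and \(\nabla^2\psi\) is bounded.

On the collar, \(\Delta_\eta\psi\ge|\nabla H|^2-C\delta\), which has a positive lower bound once \(\delta>0\) is fixed small enough. Outside the collar, \eqref{eq:bochner} gives \(\Delta_\eta\psi\ge\delta E(H)\) and \(|\nabla^2\psi|^2\le CE(H)\). Thus \(|\nabla^2\psi|^2\le C'\Delta_\eta\psi\) on \(\cOm\). By \eqref{eq:taylor}, \(u+\varepsilon\psi\) is a subsolution for small \(\varepsilon\).
\end{proof}

\section{Annular approximation and asymptotics}\label{sec:annular}

In this section and the next, \(D\) is strongly pseudoconvex. Let \(\mathcal C\subset\cOm\) be a closed collar of \(\partial D\). We call \(w\in C(\mathcal C)\) a \emph{boundary barrier} if \(w=\varphi\) on \(\partial D\) and, for some \(\delta>0\), \(\omega_w\ge\delta\omega\) as currents in the interior of \(\mathcal C\). The second condition says that \(w\) is \((1-\delta)\omega\)-plurisubharmonic. Equivalently, \(\omega_q\ge\delta\omega\) at the contact point for every upper test function \(q\).

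\begin{lemma}[Inner boundary estimate]\label{lem:boundary}
Let \(u\) be a smooth solution on \(\mathcal C\) with \(u=\varphi\) on \(\partial D\). Suppose that \(u\ge w\) for a boundary barrier \(w\). Then \(|\nabla^2u|\le C\) on \(\partial D\), where \(C\) depends only on \(\omega\), \(\mathcal C\), \(\varphi\), \(\delta\) and \(\|u\|_{C^1(\mathcal C)}\).
\end{lemma}

\begin{proof}
Center holomorphic coordinates \(z=(z',x_n+iy_n)\) at a point of \(\partial D\), so that locally
\[
\Om=\{d>0\},\qquad d=x_n-f(z',y_n),\qquad f=O(|z|^2).
\]
After adding a holomorphic quadratic polynomial in \(z'\) to \(z_n\), strong pseudoconvexity gives
\begin{equation}\label{eq:disc}
C^{-1}|z'|^2\le d(z',0)\le C|z'|^2 .
\end{equation}
These choices are uniform along \(\partial D\). Put \(e=u-\varphi\), and let \(t,t'\) denote real coordinates other than \(x_n\). Since \(e=0\) on \(\partial D\), we have \(|e_{tt'}(0)|\le C\).

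\emph{Step 1. A bound for tangential derivatives.}
Write \(a_{j\bar k}=g_{j\bar k}+u_{j\bar k}\), and set
\[
L=a^{j\bar k}\partial_j\partial_{\bar k},\qquad S=\sum_ja^{j\bar j},\qquad |\partial v|_a^2=a^{j\bar k}v_jv_{\bar k}.
\]
The equation \(\det a=\det g\) gives \(S\ge C^{-1}\). Differentiating it gives \(|Le_\sigma|\le CS\) for every real coordinate \(\sigma\).

The vector field \(T=\partial_t+f_t\partial_{x_n}\) is tangent to \(\partial D\). We have \(e_{x_n}=2e_n+ie_{y_n}\) and \(a^{j\bar k}e_{n\bar k}=\delta_{jn}+O(S)\). The Cauchy--Schwarz inequality therefore yields
\[
|L(Te)|\le CS+2\big|a^{j\bar k}(f_t)_j(e_{x_n})_{\bar k}\big|\le CS+|\partial e_{y_n}|_a^2 .
\]
Also \(L(e_{y_n}^2)\ge2|\partial e_{y_n}|_a^2-CS\). Hence, as in \cite{CKNS,Guan},
\begin{equation}\label{eq:ckns}
L(\pm Te-e_{y_n}^2)\le CS .
\end{equation}
On \(\partial D\) we have \(Te=0\) and \(e_{y_n}^2\le C|z|^2\).

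Let \(\delta_1>0\) satisfy \(\delta(g_{j\bar k})\ge\delta_1I\). Since \(\det a\) is bounded and \(|d_n|\ge1/2\), the arithmetic--geometric mean inequality allows us to fix \(N\) with
\begin{equation}\label{eq:amgm}
\tfrac12\delta_1S+2N|\partial d|_a^2\ge n .
\end{equation}
For small \(\varepsilon\) we have \(0<d<2\varepsilon\) on \(U:=\Om\cap\{|z|<\varepsilon\}\). Consider the smooth function
\[
q:=u+Nd(2\varepsilon-d)+A_1^{-1}\big(A_2|z|^2\pm Te-e_{y_n}^2\big).
\]
If \(A_2\) is large, depending on \(\varepsilon\), then \(q\ge u\ge w\) on \(\partial U\). Suppose that \(q-w\) has an interior minimum. Then \(\omega_q\ge\delta\omega\) there. Taking the trace with \(a^{j\bar k}\) and using \eqref{eq:ckns}, we get
\[
\delta_1S\le n+CN\varepsilon S-2N|\partial d|_a^2+A_1^{-1}(A_2+C)S .
\]
Choose \(\varepsilon\) small, then \(A_2\), and then \(A_1\) large. This inequality then contradicts \eqref{eq:amgm}. Thus \(q\ge w\) on \(U\) for both signs, and so
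\begin{equation}\label{eq:Te}
|Te|\le C\big(u-w+d+|z|^2\big)\qquad\text{on }U .
\end{equation}

\emph{Step 2. Averaging over tangent discs.}
Fix a unit vector \(\tau\in\CC^{n-1}\times\{0\}\). By \eqref{eq:disc}, a small disc in \(\CC\tau\) lies in \(U\cup\{0\}\). The restriction of \(w\) to the punctured disc is \((1-\delta)\omega\)-subharmonic. By continuity the same holds on the full disc. Let \(m_r\) denote the mean over the circle of radius \(r\) in this disc. Since \(u(0)=w(0)\),
\begin{equation}\label{eq:mean}
0\le m_r(u-w)\le\big(a_{\tau\bar\tau}(0)-\delta g_{\tau\bar\tau}(0)\big)r^2+o(r^2).
\end{equation}
It follows that \(a_{\tau\bar\tau}(0)\ge\delta_1\) and \(m_r(u-w)\le Cr^2+o(r^2)\).

The function \(Te/d\) is continuous up to \(\partial D\), with value \(e_{tx_n}(0)\) at the origin. Average \eqref{eq:Te}, divide by \(r^2\), and let \(r\to0\). By \eqref{eq:disc} and \eqref{eq:mean}, \(|e_{tx_n}(0)|\le C\).

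Thus all entries of \((a_{j\bar k}(0))\) other than \(a_{n\bar n}(0)\) are bounded, and the tangential block is at least \(\delta_1I\). The equation now bounds \(a_{n\bar n}(0)\), and hence \(u_{x_nx_n}(0)\).
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let \(u_j\) be smooth solutions on \(\overline{\Om_{s_j}}\), where \(s_j\to\infty\), with \(u_j=\varphi\) on \(\partial D\). Assume that \(|u_j-c|\le\beta+\epsilon_j\), where \(\epsilon_j\to0\) and \(\beta\) is a bounded function tending to \(0\) at infinity.
\begin{enumerate}[label=(\alph*)]
\item There is \(C\) such that \(|\nabla u_j|\le C\) on each compact subset of \(\cOm\) for all large \(j\).
\item If all \(u_j\) lie above one boundary barrier, then a subsequence converges in \(C^\infty_{\rm loc}(\cOm)\) to a smooth solution of \eqref{eq:problem}--\eqref{eq:limit}.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a regular value \(s\) so large that the balls of (G) centered in \(\{\Phi\ge s\}\) lie in \(\Om\cap\{\beta\le\varepsilon_1/2\}\). Lemma~\ref{lem:savin} bounds all derivatives of \(u_j\) on each compact subset of \(\{\Phi\ge s\}\) for large \(j\), with constants independent of the subset.

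On \(\Om_s\), the subharmonic function \(u_j\) lies below the harmonic function equal to \(\varphi\) on \(\partial D\) and to \(\sup_j\sup u_j\) on \(\{\Phi=s\}\). This bounds \(\partial_\nu u_j\) from above, and \eqref{eq:normal} bounds it from below. Now (E2) gives (a).

For (b), Lemma~\ref{lem:boundary} bounds \(\nabla^2u_j\) on \(\partial D\). Apply (E3) on \(\Om_s\) and take a diagonal subsequence. Its limit \(u\) satisfies \(|u-c|\le\beta\).
\end{proof}

\begin{proposition}[Exterior solvability]\label{prop:solve}
If there is a smooth subsolution \(v\) on \(\cOm\) with boundary values \(\varphi\) and limit \(c\), then \eqref{eq:problem}--\eqref{eq:limit} has a smooth solution.
\end{proposition}

\begin{proof}
Let \(s_j\to\infty\) be regular values of \(\Phi\). By (E1) there are smooth solutions \(u_j\) on \(\overline{\Om_{s_j}}\) with \(u_j=v\) on the boundary. By Lemma~\ref{lem:comp} and \(\Delta u_j\ge0\),
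\[
v\le u_j\le c+h\max_{\partial D}|\varphi-c|+\max_{\{\Phi=s_j\}}|v-c| .
\]
Since \(v\) is a boundary barrier, Lemma~\ref{lem:compact}(b) applies.
\end{proof}

\begin{proposition}[Decay]\label{prop:decay}
Every smooth solution of \eqref{eq:problem}--\eqref{eq:limit} satisfies \(|\nabla^m(u-c)|\le C_mh\) for all \(m\ge0\).
\end{proposition}

\begin{proof}
Since \(\Delta u\ge0\), we have \(u-c\le h\max|\varphi-c|\). For the lower bound, take \(\eta=\omega\), let \(H\) be a positive multiple of \(h\), and put
\[
\psi:=-H+4K_nB(H).
\]
By \eqref{eq:bochner} there is \(\varepsilon_0>0\), independent of the multiple, such that on \(\{H\le\varepsilon_0\}\)
\[
-H\le\psi\le-\tfrac12H,\qquad |\nabla^2\psi|\le2\sqrt{E(H)}\le K_n^{-1},\qquad \Delta\psi\ge4K_nE(H).
\]
By \eqref{eq:taylor}, \(\psi\) is a subsolution on this set.

Choose \(0<t<1\) so small that \(|u-c|\le\varepsilon_0/2\) on \(\{h\le t\}\), and take \(H=\varepsilon_0h/t\). Lemma~\ref{lem:comp} on \(\{h<t\}\) gives \(u-c\ge\psi\ge-\varepsilon_0h/t\). Thus \(|u-c|\le Ch\). The derivative bounds follow from Lemma~\ref{lem:savin} and Harnack's inequality for \(h\).
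\end{proof}

\section{The sharp asymptotic constant}\label{sec:sharp}

Let \(\mathcal E\) be the set of constants \(c\) for which \eqref{eq:problem}--\eqref{eq:limit} has a smooth solution \(u_c\). Put \(\gamma:=\min_{\partial D}(-\partial_\nu h)>0\). The following argument is that of \cite{BJ}, with the Levi form in place of the mean curvature.

\begin{proposition}[Lower bound]\label{prop:bound}
Every \(c\in\mathcal E\) satisfies \(c\ge\max_{\partial D}\varphi-C_0/\gamma\).
\end{proposition}

\begin{proof}
We may assume that \(K:=\max\varphi-c>0\). Then \(u_c-c\le Kh\), with equality at a maximum point \(\xi\in\partial D\) of \(\varphi\). Hence \(\partial_\nu u_c(\xi)\le-\gamma K\). By \eqref{eq:normal}, \(K\le C_0/\gamma\).
\end{proof}

\begin{lemma}\label{lem:interval}
If \(\mathcal E\ne\emptyset\), then \(\mathcal E=(C^*,\infty)\) for some \(C^*\in\R\).
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:solve}, \(\mathcal E\) is the set of finite limits of smooth subsolutions with boundary values \(\varphi\). This set is convex. It is unbounded above by Proposition~\ref{prop:glue} and bounded below by Proposition~\ref{prop:bound}. It has no least element by Proposition~\ref{prop:lower}.
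\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Part (i) follows from Lemma~\ref{lem:interval}, Proposition~\ref{prop:decay} and Lemma~\ref{lem:comp}.

Comparison gives \(0\le u_c-u_{c'}\le c-c'\) for \(C^*<c'<c\). As \(c\downarrow C^*\), the functions \(u_c\) therefore decrease uniformly to a viscosity solution \(u_*\) with boundary values \(\varphi\) and limit \(C^*\). Any such viscosity solution lies between \(u_c-(c-C^*)\) and \(u_c\) for every \(c>C^*\), so it equals \(u_*\).

Since \(|u_c-C^*|\le|u_*-C^*|+(c-C^*)\), Lemma~\ref{lem:compact} applies along any sequence \(c_j\downarrow C^*\). Part (a) shows that \(u_*\) is Lipschitz. Since \(C^*\notin\mathcal E\), part (b) shows that
\begin{equation}\label{eq:nobarrier}
\text{no boundary barrier lies below }u_* .
\end{equation}
Suppose that \(u_*\) is \(C^{1,1}\) on a closed collar. Then \(\omega_{u_*}\) is bounded there and \(\omega_{u_*}^n=\omega^n\) almost everywhere. Hence \(\omega_{u_*}\ge\delta\omega\) for some \(\delta>0\), and \(u_*\) is itself a boundary barrier. This contradicts \eqref{eq:nobarrier} and proves (ii).

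For (iii), suppose that \(w_0\in C(\cOm)\) is a viscosity subsolution with boundary values \(\varphi\) and limit \(c_0<C^*\). Put
\[
c_1:=2C^*-c_0\in\mathcal E,\qquad w:=\tfrac12(w_0+u_{c_1}).
\]
If \(q\) touches \(w\) from above, then \(2q-u_{c_1}\) touches \(w_0\) from above. At the contact point this gives \(\omega_q\ge\frac12\omega_{u_{c_1}}\) and, by concavity, \(\omega_q^n\ge\omega^n\). Thus \(w\) is both a boundary barrier and a viscosity subsolution, and its limit is \(C^*\). By Lemma~\ref{lem:comp}, \(w\le u_c\) for every \(c>C^*\). Hence \(w\le u_*\), which contradicts \eqref{eq:nobarrier}.
\end{proof}

\section{Holomorphic and rational convexity}\label{sec:convex}

We use two classical facts about Stein manifolds \cite[Theorems 5.1.6 and 5.2.10]{Hor}. If \(K\) is compact and holomorphically convex and \(U\supset K\) is open, there is a smooth strictly plurisubharmonic function which is negative on \(K\) and positive outside \(U\). Conversely, closed sublevel sets of smooth strictly plurisubharmonic exhaustion functions are holomorphically convex. Fix a smooth convex function \(\chi\) on \(\R\) which vanishes on \((-\infty,0]\) and has \(\chi'>0\) on \((0,\infty)\).

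\begin{proof}[Proof of Theorem~\ref{thm:domains}]
(i)\(\Rightarrow\)(ii). Choose a smooth defining function \(\rho_0\) of \(D\) on \(X\) which is strictly plurisubharmonic on \(U\setminus D\), for some neighborhood \(U\) of \(\overline D\). Let \(p\) be strictly plurisubharmonic, negative on \(\overline D\) and positive outside \(U\). For large \(N\), the function \(\rho:=\rho_0+N\chi(p)\) is strictly plurisubharmonic on the compact set \(\cOm\cap\{\Phi\le2s_0\}\), and it vanishes on \(\partial D\). For large \(t\), the function \(\varphi+t\rho\) is a subsolution on that set. Apply Propositions~\ref{prop:glue} and \ref{prop:solve}.

(ii)\(\Rightarrow\)(i). Let \(u\) be a smooth solution with \(\varphi=-\Psi|_{\partial D}\), and put \(\rho:=u+\Psi\). Then \(\ddb\rho\ge\omega_u>0\) on \(\cOm\) and \(\rho=0\) on \(\partial D\). By \eqref{eq:levi}, \((\partial_\nu\rho)\mathcal L>0\). So \(\mathcal L\) is definite, of one sign on each component \(\Sigma\) of \(\partial D\).

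Since \(X\) is Stein and \(2n-1>n\), we have \(H_{2n-1}(X;\mathbb Z_2)=0\). Hence \(\Sigma\) bounds a relatively compact open set. The connected unbounded set \(\Om\) lies outside it, so \(\nu\) is its outward normal. The maximum of \(\Psi\) over the closure of this set is attained on \(\Sigma\). At such a point \(\partial_\nu\Psi\ge0\), and \(0<\ddb\Psi\le(\partial_\nu\Psi)\mathcal L\) on \(T^{1,0}\Sigma\). Therefore \(\mathcal L>0\) on \(\Sigma\). Thus \(D\) is strongly pseudoconvex and \(\partial_\nu\rho>0\).

Choose a closed collar on which \(\rho>0\) away from \(\partial D\), and let \(4m>0\) be the minimum of \(\rho\) on its outer edge. Define
\[
q:=\begin{cases}
0,&\text{on }D,\\
\chi(\rho),&\text{on the collar},\\
\chi\big(M_m(\rho,m)\big),&\text{elsewhere}.
\end{cases}
\]
Then \(q\ge0\) is smooth and plurisubharmonic on \(X\), and its zero set is \(\overline D\). For any \(x\notin\overline D\) and large \(N\), the set \(\{\Psi+Nq\le\max_{\overline D}\Psi\}\) is holomorphically convex, contains \(\overline D\) and omits \(x\). So \(\overline D\) is holomorphically convex.
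\end{proof}

The criterion of Duval--Sibony and Nemirovski \cite{DS,Nem}, as stated in \cite{CE}, is the following. The closure of a smoothly bounded strongly pseudoconvex domain \(D\Subset\CC^n\) is rationally convex if and only if \(D\) has a strictly plurisubharmonic defining function \(\rho_0\in C^\infty(\overline D)\) such that \(\ddb\rho_0\) extends to a K\"ahler form on \(\CC^n\).

\begin{proof}[Proof of Theorem~\ref{thm:caps}]
The implication (iii)\(\Rightarrow\)(ii) is trivial.

(ii)\(\Rightarrow\)(i). Let \(\eta=\ddb\rho\) near \(\partial D\), with \(\rho=0\) on \(\partial D\). By \eqref{eq:levi}, \(\partial_\nu\rho>0\). Extend \(\rho\) smoothly across \(\partial D\). For small \(\delta\) it is strictly plurisubharmonic on an inner collar \(\{-5\delta\le\rho\le0\}\). Choose \(\varepsilon>0\) with \(\varepsilon|z|^2<\delta\) on \(\overline D\). Let \(\rho_0\) equal \(M_\delta(\rho,\varepsilon|z|^2-3\delta)\) on this collar and \(\varepsilon|z|^2-3\delta\) on the rest of \(D\). This is a strictly plurisubharmonic defining function, and \(\eta\) extends \(\ddb\rho_0\). The criterion gives (i).

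(i)\(\Rightarrow\)(iii). Write \(\omega=\ddb\phi_0\), and write the K\"ahler form given by the criterion as \(\ddb\phi\), with \(\phi_0,\phi\in C^\infty(\CC^n)\). The function \(p_0:=\phi-\rho_0\in C^\infty(\overline D)\) is pluriharmonic in \(D\).

We first arrange that \(p_0\) is pluriharmonic near \(\overline D\). Let \(D'\supset\overline D\) be a slightly larger strongly pseudoconvex domain which deformation retracts onto \(\overline D\). Since \(D'\) is Stein, every class in \(H^1(D';\mathbb Z)\) is represented by a nowhere vanishing holomorphic function. So there is a pluriharmonic function \(p_1\) on \(D'\), a real combination of logarithms of moduli of such functions, for which \(p_0-p_1=\operatorname{Re}F\) with \(F\) holomorphic in \(D\). Then \(F\in C^\infty(\overline D)\). On a strongly pseudoconvex domain such a function is a \(C^2(\overline D)\) limit of functions holomorphic near \(\overline D\); see \cite{FFW}. Hence there is a function \(p\), pluriharmonic near \(\overline D\), with \(\|p-p_0\|_{C^2(\overline D)}\) as small as we wish. Add to \(\phi\) a smooth, compactly supported, \(C^2\)-small extension of \((p-p_0)|_{\overline D}\). Then \(\phi\) is still strictly plurisubharmonic, and \(\phi=p\) on \(\partial D\).

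For large \(t\), the function \(v:=t\phi-\phi_0\) is a subsolution on \(\cOm\cap\{\Phi\le2s_0\}\). By Propositions~\ref{prop:glue} and \ref{prop:solve}, there is a smooth solution \(u\) with a finite limit and with \(u=tp-\phi_0\) on \(\partial D\). Near \(\partial D\), the form \(\eta:=\omega_u\) has the potential \(u+\phi_0-tp\), which vanishes on \(\partial D\). Proposition~\ref{prop:decay} gives the decay.
\end{proof}

\appendix

\section{Examples}\label{app}

Hypothesis (G) holds whenever the curvature is bounded with all its derivatives and the injectivity radius is bounded below; see \cite{TY}. This is the case for the manifolds in the first two examples, so we only check (P).

\begin{example}[Conical ends]
On an asymptotically conical K\"ahler manifold with radius function \(r\), take \(\Phi=r^2\). Then \(\ddb\Phi=2\omega+o(1)\) and \(|\partial\Phi|^2=(2+o(1))\Phi\). So (P) holds with any \(\theta\in(1/n,1)\). Stein examples include the Stenzel metrics on the affine quadrics.
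\end{example}

\begin{example}[Taub--NUT]
This is a Ricci-flat K\"ahler metric on \(\CC^2\) \cite{LeBrun}. It has the form \(V\sum_{j=1}^3dx_j^2+V^{-1}\vartheta^2\) over \(\R^3\), where \(V=1+(2|x|)^{-1}\) and \(\vartheta\) is a connection form. The Riemannian Hessian of \(|x|^2\) is \(2\sum dx_j^2+O(|x|^{-1})\). The kernel of the leading term contains no complex line, so \(\Phi=N|x|^2\) satisfies \(\ddb\Phi\ge\omega\) near infinity for large \(N\). Also \(|\partial\Phi|^2=2N\Phi/V\) and \(\Delta\Phi=3N/V\). So (P) holds with \(\theta=2/3\), and \(h=O(|x|^{-1})\).
\end{example}

\begin{example}[Potentials asymptotic to the squared distance]
Suppose that \(\operatorname{Ric}\ge0\) and \(\omega=\ddb\Phi\) with \(2\Phi/r^2\to1\), where \(r\) is the distance to a point. No regularity of the tangent cone at infinity is assumed. By Laplacian comparison, \(w=\Phi-r^2/2\) is subharmonic. Since \(w=o(r^2)\), the Caccioppoli inequality and volume doubling show that \(|\nabla w|^2\) has mean \(o(R^2)\) on \(B_{2R}\). The function
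\[
|\nabla\Phi|^2-2\Phi=|\nabla w|^2+2r\langle\nabla r,\nabla w\rangle-2w
\]
is subharmonic by Bochner's formula. The mean value inequality \cite{LiSchoen} bounds it above by \(o(R^2)\) on \(B_R\). Thus \(|\partial\Phi|^2\le(1+o(1))\Phi\) and \(\Delta\Phi=n\), so (P) holds.
\end{example}

\begin{example}[The critical solution outside a ball]
Let \(D\) be the unit ball in flat \(\CC^n\) and let \(\varphi=-1\). For \(a\ge-1\), the function
\[
u=-1+\int_1^{|z|^2}\Big((1+as^{-n})^{1/n}-1\Big)\,ds
\]
solves \eqref{eq:problem} and has a finite limit \(c(a)\). It is smooth on \(\cOm\) exactly when \(a>-1\). By Theorem~\ref{thm:threshold}, \(C^*=c(-1)\). The critical solution is \(C^{1,1/n}\) up to \(\partial D\), and this exponent is optimal. We do not determine the optimal regularity of the critical solution for general data.
\end{example}

\begin{example}[A cap without solvability for all data]
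The domain
\[
D=\Big\{z\in(\CC^*)^n:\ \sum_j(\log|z_j|)^2<1\Big\}\subset\CC^n
\]
is strongly pseudoconvex. Its closure is rationally convex, because Laurent monomials separate it from every other point. It is not polynomially convex, because it contains the unit torus but not the origin. By Theorem~\ref{thm:caps}, \(D\) has an asymptotically Euclidean Ricci-flat cap. By the proof of Theorem~\ref{thm:domains}, no smooth plurisubharmonic solution of \(\det(U_{j\bar k})=1\) on \(\cOm\) vanishes on \(\partial D\).
\end{example}

\end{document}
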